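\documentclass[11pt]{article}
\usepackage[colorlinks=false]{hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumitem, bm, fullpage}

\title{The capacity regions of the two-user union channel\\ with complete feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vj}{\bm{j}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
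\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
For the two-user union channel with complete feedback and $q$ input symbols, the optimal symmetric rate point is known for every $q$ under vanishing error, but only for $q=2$ under zero error. We determine the entire channel capacity region and the entire zero-error capacity region for every $q\ge2$. Each is a union of explicit pentagons indexed by three real parameters, and we give equations for its boundary. The average zero-error capacity meets the total cooperation bound $\frac12\log_q\binom{q+1}{2}$ exactly when $q\ge5$; for $q=3$ and $q=4$ it is $0.81462$ and $0.83039$ to five decimals. This settles the remaining conjecture of Jiang, Polyanskii and Vorobyev. Both regions are obtained from one lemma on the maximizers of two functions of a pair of probability vectors. The zero-error region is achieved by a deterministic scheme with linear-time encoding and decoding.
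\end{abstract}

\section{Introduction}

The \emph{two-user union channel} of Chang and Wolf~\cite{CW} accepts a symbol $x_1\in[q]:=\{1,\dots,q\}$ from one sender and a symbol $x_2\in[q]$ from another, and delivers the set $\{x_1,x_2\}$ to the receiver. Its output alphabet $\Y$ has $\binom{q+1}{2}$ elements. For $q=2$ it is the binary adder channel.

We study this channel with \emph{complete feedback}: at each use, sender $i$ chooses a symbol as a function of its message in $[M_i]$ and of all earlier outputs. Encoding functions for $n$ uses and a decoder form an $(M_1,M_2,n,\eps)$ \emph{code} if a uniformly random pair of messages is decoded wrongly with probability at most $\eps$. The \emph{channel capacity region} $\cE_f$ is the closure of the set of nonnegative pairs $(R_1,R_2)$ that admit $(\lceil q^{nR_1}\rceil,\lceil q^{nR_2}\rceil,n,\eps_n)$ codes with $\eps_n\to0$. Requiring $\eps_n=0$ for all large $n$ gives the \emph{zero-error capacity region} $\cO_f$, and forbidding feedback gives the regions $\cE$ and $\cO$. The \emph{average capacity} $R(\cC)$ of a region $\cC$ is the maximum of $\frac12(R_1+R_2)$ over $\cC$. Throughout, $q\ge2$, $m:=q-1$, and $\log$, entropy and divergence are in base $q$.

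Without feedback, $R(\cE)=1-\frac{q-1}{2q}\log2$ by \cite{CW}. With feedback, $\cE_f$ has the following characterization.

\begin{theorem}[Cover and Leung~\cite{CL}, Willems~\cite{W82}]\label{thm:CLW}
The region $\cE_f$ is the closed convex hull of the pairs satisfying
\[
0\le R_1\le H(X_1\mid U),\qquad 0\le R_2\le H(X_2\mid U),\qquad R_1+R_2\le H(Y)
\]
for some discrete $U$ and some $[q]$-valued $X_1,X_2$ that are conditionally independent given $U$, where $Y:=\{X_1,X_2\}$.
\end{theorem}

The number $R(\cE_f)$ was evaluated by Willems~\cite{W84} for $q=2$, by Vinck, Hoeks and Post~\cite{VHP} for $q\ge6$, and by Jiang, Polyanskii and Vorobyev~\cite{JPV} for all $q$. It equals the \emph{total cooperation bound} $\frac12\log\binom{q+1}{2}$ if and only if $q\ge5$. Tandon and Ulukus~\cite{TU} evaluated the whole region $\cE_f$ for $q=2$. In Section~\ref{sec:E} we do so for every $q$. We show that it suffices to time-share between uniform inputs and inputs that both favor one commonly known symbol, so that only three real parameters remain.

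The proof uses the following lemma. Let $\Delta$ be the set of probability vectors on $[q]$, and put
\[
\va(\al):=\Bigl(\al,\frac{1-\al}{m},\dots,\frac{1-\al}{m}\Bigr),\qquad \vj:=\va(1/q).
\]
A \emph{spiked pair} is a pair $(\va(\al_1),\va(\al_2))$ with $1/q<\al_1,\al_2<1$. Given $w_1,w_2\ge0$ and $z>0$, let $s_i:=1+w_i$, let $K_{kl}$ be $z$ for $k=l$ and $1$ for $k\ne l$, and define on $\Delta\times\Delta$
\[
F_\cE(\va,\vb):=w_1H(\va)+w_2H(\vb)-\sum_{k,l}a_kb_l\log K_{kl},\qquad
F_\cO(\va,\vb):=-\log\sum_{k,l}K_{kl}a_k^{s_1}b_l^{s_2}.
\]
For either function $F$, a spiked pair is \emph{critical} if it is a stationary point of $F$ as a function of $(\al_1,\al_2)$. A critical pair is \emph{dominant} if its value is at least $F(\vj,\vj)$.

\begin{lemma}\label{lem:key}
Let $w_1,w_2>0$, $0<z<1$ and $F\in\{F_\cE,F_\cO\}$.
\begin{enumerate}[nosep,label=(\alph*)]
\item Up to a common permutation of the coordinates, every maximizer of $F$ on $\Delta\times\Delta$ is $(\vj,\vj)$ or a dominant pair.
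\item There is at most one dominant pair, and if it exists then it is a maximizer.
\item If $q=2$, then every critical pair is dominant.
\end{enumerate}
\end{lemma}

We prove the lemma in Appendix~\ref{app}. For $w_1=w_2$, maximizing $F_\cE$ is the Lagrangian form of \cite[Lemma 2]{JPV}, and is the variational problem of the Potts model on a balanced complete bipartite graph~\cite{HKO}. Maximizing $F_\cO$ amounts to finding a sharp reverse hypercontractive inequality. Maximizers of this shape are familiar from the Curie--Weiss--Potts model~\cite{EW} and from forward hypercontractive and log-Sobolev inequalities~\cite{Wolff,GP}.

For zero error, Dueck~\cite{Dueck} characterized $\cO_f$ by means of an auxiliary variable subject to infinitely many constraints. The characterization has proved hard to evaluate. For $q=2$, Belokopytov~\cite{Bel} derived from it the bound $R(\cO_f)\ge0.78974$, and Florin, Ho and Jiang~\cite{FHJ} proved that his bound is tight, confirming the first conjecture of \cite{JPV}. For $q\ge3$, the best bounds on $R(\cO_f)$ that we know are those of \cite{JPV}, and they do not meet for any $q$. The second conjecture of \cite{JPV} states that $R(\cE)<R(\cO_f)$ for all $q$.

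In Section~\ref{sec:O} we determine the whole region $\cO_f$ for every $q$, using the same three parameters. In particular, for $q\ge3$,
\begin{equation}\label{eq:avg}
R(\cO_f)=1-\max_{r\ge2}\ \frac1r\log\frac{2\bigl((q-1)^r-1\bigr)}{(q-1)^r+q-3}.
\end{equation}
This equals $\frac12\log\binom{q+1}{2}$ for $q\ge5$, and the second conjecture follows. Table~\ref{tab} lists the first values, with the new ones in bold. In Section~\ref{sec:B} we find where the two boundaries touch, give equations for both, and obtain the boundary of $\cO_f$ for $q=2$ in closed form. Section~\ref{sec:open} lists open problems.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
$q$ & $R(\cE)$ & $R(\cO_f)$ by \cite{JPV,FHJ} & $R(\cO_f)$ & $R(\cE_f)$\\ \hline
2 & 0.75 & 0.78974 & 0.78974 & 0.79113\\
3 & 0.78969 & [0.81071, 0.81510] & \textbf{0.81462} & 0.81510\\
4 & 0.8125 & [0.82946, 0.83044] & \textbf{0.83039} & 0.83044\\
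5 & 0.82773 & [0.84123, 0.84130] & \textbf{0.84130} & 0.84130\\
6 & 0.83881 & [0.84953, 0.84959] & \textbf{0.84959} & 0.84959\\ \hline
\end{tabular}
\caption{Average capacities, rounded to five decimals.}\label{tab}
\end{table}

\section{Channel capacity region with complete feedback}\label{sec:E}

Write $h(\al):=H(\va(\al))$, $C:=\log\binom{q+1}{2}$ and $t_0:=2/(q+1)$. For $\ta\in[0,1]$ let
\begin{equation}\label{eq:G}
G(\ta):=H(\ta,1-\ta)+\ta+(1-\ta)\log\binom q2=\inf_{0<t<1}\Bigl\{\ta\log\frac qt+(1-\ta)\log\frac{\binom q2}{1-t}\Bigr\}.
\end{equation}
A $\Y$-valued variable that is a singleton with probability $\ta$ has entropy at most $G(\ta)$, with equality if its law is invariant under the permutations of $[q]$. The function $G$ is strictly concave, and its maximum is $G(t_0)=C$.

\begin{definition}
A \emph{triple} is a point $\tau=(\la,\al_1,\al_2)\in[0,1]\times[1/q,1]^2$. It defines a law $P_\tau$ of $(U,X_1,X_2)$ as follows. The inputs are conditionally independent given $U$. With probability $1-\la$ we have $U=0$, and both inputs are uniform. For each $k\in[q]$, with probability $\la/q$ we have $U=k$, and $X_i$ equals $k$ with probability $\al_i$ and is otherwise uniform on $[q]\setminus\{k\}$.
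\end{definition}

Under $P_\tau$, the quantities $H(X_i\mid U)$ and $\Pr(X_1=X_2)$ are
\begin{equation}\label{eq:Htheta}
H_i:=1-\la+\la h(\al_i),\qquad \ta:=\frac1q+\frac{\la q}{m}\Bigl(\al_1-\frac1q\Bigr)\Bigl(\al_2-\frac1q\Bigr),
\end{equation}
and $H(Y)=G(\ta)$ by symmetry.

The next three lemmas serve both regions. For $0<t<1$, let $Q_t$ be the distribution on $\Y$ giving mass $t/q$ to each singleton and $(1-t)/\binom q2$ to each pair, and write $Q_t(k,l):=Q_t(\{k,l\})$. We always tie $z$ to $t$ by
\[
z=\frac{mt}{2(1-t)},\qquad\text{so that}\qquad Q_t(k,l)=\frac{K_{kl}}{Z},\quad Z:=q\Bigl(z+\frac m2\Bigr).
\]
Note that $z<1$ if and only if $t<t_0$. With $\pi$ ranging over the distributions on $[q]^2$ with marginals $\va$ and $\vb$, define
\[
\Phi^\cE_t(\va,\vb):=-\sum_{k,l}a_kb_l\log Q_t(k,l),\qquad
\Phi^\cO_t(\va,\vb):=\min_\pi\sum_{k,l}\pi_{kl}\log\frac{\pi_{kl}}{a_kb_lQ_t(k,l)}.
\]
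Clearly $0\le\Phi^\cO_t\le\Phi^\cE_t$, and both functions are identically $C$ at $t=t_0$. Both are invariant under common permutations of the coordinates. Both are continuous in $(\va,\vb)$, since a small change of the marginals can be matched by a small change of $\pi$. Both are convex in $t$; for $\Phi_t^\cO$ this is because the sum is jointly convex in $(\pi,t)$.

Let $\Phi$ be either $\Phi^\cE$ or $\Phi^\cO$. For $w=(w_1,w_2)$ put
\[
L_{w,t}(\va,\vb):=w_1H(\va)+w_2H(\vb)+\Phi_t(\va,\vb),\qquad V(w,t):=\max_{\Delta\times\Delta}L_{w,t}.
\]
Each region will turn out to be the set of nonnegative pairs satisfying
\begin{equation}\label{eq:dual}
(1+w_1)R_1+(1+w_2)R_2\le V(w,t)\qquad\text{for all }w_1,w_2>0\text{ and }0<t\le t_0.
\end{equation}
For $\Phi=\Phi^\cE$ we have $L_{w,t}=F_\cE+\log Z$. The counterpart for $\Phi^\cO$ is an instance of the known equivalence between reverse hypercontractivity and its entropic form~\cite{Kamath,BN}. We include a proof because we need the maximizers. Call $(\va,\vb)$ \emph{balanced} if the distribution proportional to $K_{kl}a_k^{s_1}b_l^{s_2}$ has marginals $\va$ and $\vb$.

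\begin{lemma}\label{lem:dual}
Let $\Phi=\Phi^\cO$ and $w_1,w_2\ge0$. The functions $L_{w,t}$ and $F_\cO+\log Z$ have the same maximum and the same maximizers, and they agree at balanced pairs. The pair $(\vj,\vj)$ is balanced, and a spiked pair is balanced if and only if it is critical.
\end{lemma}

\begin{proof}
By the log-sum inequality,
\[
L_{w,t}(\va,\vb)=\min_\pi\sum_{k,l}\pi_{kl}\log\frac{\pi_{kl}}{Q_t(k,l)a_k^{s_1}b_l^{s_2}}\ge F_\cO(\va,\vb)+\log Z,
\]
with equality at balanced pairs. Sinkhorn's theorem~\cite{Sinkhorn} says that the rows and columns of a positive matrix can be scaled to have any prescribed positive sums with equal totals, and that the scalings are unique up to a scalar. Apply it on the supports of $\va$ and $\vb$. It gives an admissible $\pi$ of the form $\pi_{kl}=c\,Q_t(k,l)\tilde a_k^{s_1}\tilde b_l^{s_2}$ with $\tilde\va,\tilde\vb\in\Delta$. Here $\log c=F_\cO(\tilde\va,\tilde\vb)+\log Z$, so
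\[
L_{w,t}(\va,\vb)\le F_\cO(\tilde\va,\tilde\vb)+\log Z-s_1D(\va\|\tilde\va)-s_2D(\vb\|\tilde\vb).
\]
The two displays show that the maxima agree and that a maximizer of $F_\cO$ maximizes $L_{w,t}$. At a maximizer of $L_{w,t}$ both divergences vanish, so it maximizes $F_\cO$.

The pair $(\vj,\vj)$ is balanced by symmetry. Parametrize spiked pairs by $\ell_i:=\log\frac{m\al_i}{1-\al_i}$, and let $\pi$ be proportional to $K_{kl}a_k^{s_1}b_l^{s_2}$. Then $\partial F_\cO/\partial\ell_1=s_1(\al_1-\sum_l\pi_{1l})$, and similarly for $\ell_2$. Rows $2,\dots,q$ of $\pi$ have equal sums, and so do columns $2,\dots,q$. The last claim follows.
\end{proof}

Probability measures $\mu$ on $\Delta\times\Delta$ form a convex set that is compact in the weak topology. Let $H_1(\mu)$ and $H_2(\mu)$ be the $\mu$-averages of $H(\va)$ and $H(\vb)$, and let
\[
S(\mu):=\inf_{0<t<1}\int\Phi_t\,d\mu,\qquad \tilde S(\mu):=\inf_{0<t\le t_0}\int\Phi_t\,d\mu,\qquad \vv(\mu):=\bigl(H_1(\mu),H_2(\mu),\tilde S(\mu)\bigr).
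\]
These functions of $\mu$ are bounded, concave and upper semicontinuous. For $(R_1,R_2)$ write $\bar R:=(R_1,R_2,R_1+R_2)$. Directly from the definitions,
\begin{equation}\label{eq:weak}
\text{if $\vv(\mu)\ge\bar R$ coordinatewise for some $\mu$, then \eqref{eq:dual} holds.}
\end{equation}
We identify a triple $\tau$ with the measure giving mass $1-\la$ to $(\vj,\vj)$ and mass $\la$ to $(\va(\al_1),\va(\al_2))$. This agrees with \eqref{eq:Htheta}. We write $S_\cE$ or $S_\cO$ for $S$ according to the choice of $\Phi$. By \eqref{eq:G}, $S_\cE(\tau)=G(\ta)$.

\begin{lemma}\label{lem:saddle}
Let $w_1,w_2\ge0$, and let $\mu$ maximize $w_1H_1+w_2H_2+\tilde S$. There is $t\in(0,t_0]$ such that $\tilde S(\mu)=\int\Phi_t\,d\mu$ and $\mu$ is supported on maximizers of $L_{w,t}$. If $t<t_0$, then $S(\mu)=\tilde S(\mu)$.
\end{lemma}

\begin{proof}
The function $\int L_{w,t}\,d\nu$ is continuous and affine in $\nu$, which ranges over a compact convex set, and it is continuous and convex in $t$. By Sion's minimax theorem~\cite{Sion}, the maximum in the statement equals $\inf_{0<t\le t_0}V(w,t)$. The function $V(w,\cdot)$ is convex on $(0,1)$, hence continuous. It is at least $\Phi_t(\va(1),\va(1))=\log(q/t)$, so the infimum is attained at some $t$. Then
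\[
V(w,t)=w_1H_1(\mu)+w_2H_2(\mu)+\tilde S(\mu)\le\int L_{w,t}\,d\mu\le V(w,t),
\]
which gives the first assertion. The second follows from convexity in $t$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $(R_1,R_2)$ satisfies \eqref{eq:dual}, then some triple $\tau$ has $R_1\le H_1$, $R_2\le H_2$ and $R_1+R_2\le S(\tau)$.
\end{lemma}

\begin{proof}
Fix $N>0$. By compactness, some $\mu$ minimizes $\sum_{i=1}^3e^{-N(v_i(\mu)-\bar R_i)}$. Put $d_i:=v_i(\mu)-\bar R_i$ and $w_i:=e^{-N(d_i-d_3)}>0$. Move $\mu$ slightly towards any other measure and use the concavity of $\vv$. This shows that $\mu$ maximizes $w_1H_1+w_2H_2+\tilde S$. Take $t$ from Lemma~\ref{lem:saddle}.

The maximum equals $V(w,t)$, so \eqref{eq:dual} gives $\sum_id_ie^{-Nd_i}\ge0$. Each term is at most $1/(eN)$, so each is at least $-2/(eN)$. Since $d_i\ge d_ie^{-Nd_i}$, we get $d_i\ge-1/N$ for all $i$.

Suppose $t=t_0$. Then $\tilde S(\mu)=C$, and $\mu$ is concentrated on $(\vj,\vj)$, the only maximizer of $L_{w,t_0}$. This is impossible, because $\Phi_{1/q}(\vj,\vj)\le G(1/q)<C$.

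Hence $t<t_0$ and $S(\mu)=\tilde S(\mu)$. By Lemmas~\ref{lem:key} and~\ref{lem:dual}, $\mu$ is supported on $(\vj,\vj)$ and the permutations of at most one spiked pair. So some triple has the same values of $H_1$, $H_2$ and $S$ as $\mu$, and it satisfies the three required inequalities up to $1/N$. Let $N\to\infty$. The set of triples is compact, and $H_1,H_2,S$ are upper semicontinuous on it, so any limit point will do.
\end{proof}

\begin{theorem}\label{thm:E}
For every $q\ge2$, with $H_1,H_2,\ta$ given by \eqref{eq:Htheta},
\[
\cE_f=\bigcup_{\tau}\bigl\{(R_1,R_2):0\le R_1\le H_1,\ 0\le R_2\le H_2,\ R_1+R_2\le G(\ta)\bigr\}.
\]
It is also the set of nonnegative pairs satisfying \eqref{eq:dual} with $\Phi=\Phi^\cE$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:CLW}, applied to $P_\tau$, shows that the union lies in $\cE_f$. Now take any $U,X_1,X_2$ as in Theorem~\ref{thm:CLW}, and let $\mu$ be the law of the pair of conditional distributions of $X_1$ and $X_2$ given $U$. Then $H(X_i\mid U)=H_i(\mu)$, and
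\[
H(Y)\le-\mathbb E\log Q_t(Y)=\int\Phi_t^\cE\,d\mu\qquad\text{for all }t.
\]
By \eqref{eq:weak}, the corresponding rate pairs satisfy \eqref{eq:dual}. This condition is closed and convex, so it holds on all of $\cE_f$. Finally, Lemma~\ref{lem:reduce} places every nonnegative solution of \eqref{eq:dual} in the union.
\end{proof}

\begin{remark}
Thus an auxiliary variable with $q+1$ values suffices for every point of $\cE_f$, and no convex hull is needed. The variable used in \cite{JPV} for the symmetric point has $2q$ values.
\end{remark}

\section{Zero-error capacity region with complete feedback}\label{sec:O}

Let $P$ be a law of $(U,X_1,X_2)$ under which $U$ takes finitely many values and $X_1,X_2$ are conditionally independent given $U$. Let $\cP(P)$ be the set of laws $P^*$ of $(U,X_1^*,X_2^*)$ such that $(U,X_i^*)$ is distributed as $(U,X_i)$ for $i=1,2$. With $Y^*:=\{X_1^*,X_2^*\}$, define
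\[
\Sigma(P):=\min_{P^*\in\cP(P)}\bigl\{H(Y^*)+I(X_1^*;X_2^*\mid U)\bigr\},
\]
and note that $I(X_1^*;X_2^*\mid U)=D(P^*\|P)$. We shall see that $\Sigma(P)$ plays the part of $H(Y)$ in Theorem~\ref{thm:CLW}. The inequality $H(X_1\mid U)+H(X_2\mid U)\le\Sigma(P)$ is a restatement of Dueck's condition~\cite{Dueck}, so the achievability below could be drawn from his theorem. We give instead a direct scheme without random coding. It extends the list-indexing scheme of \cite[Section 3]{JPV}, which in essence is the case $P=P_{(\la,1,1)}$.

Choose a large block length $n$, and a type $P_n$ of length $n$ with $P_n\to P$. Let $\cT$ be the set of sequences $\vu$ whose type is the $U$-marginal of $P_n$. For $\vu\in\cT$, let $\cT_i(\vu)$ be the set of $\vx\in[q]^n$ such that the type of $(\vu,\vx)$ is the $(U,X_i)$-marginal of $P_n$. Its size $N_i$ does not depend on $\vu$. The message of sender $i$ is a string of $B$ digits from $[N_i]$, sent in $B$ blocks followed by a closing block.

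\paragraph{Indexing:} For $\vy\in\Y^n$, let $\Lambda(\vy)$ be the list of all $(\vu,\vx_1,\vx_2)$ with $\vu\in\cT$ and $\vx_i\in\cT_i(\vu)$ such that the inputs $\vx_1,\vx_2$ produce the output $\vy$. Assume for now that
\begin{equation}\label{eq:list}
|\Lambda(\vy)|\le|\cT|\qquad\text{for every }\vy\in\Y^n.
\end{equation}
Let $\iota_{\vy}\colon\Lambda(\vy)\to\cT$ send the $k$th element to the $k$th element, in lexicographic order.

\paragraph{Encoding:} Fix $\vu_1\in\cT$. At the start of block $b\le B$, both senders know $\vu_b$. Sender $i$ transmits the element $\vx_{ib}$ of $\cT_i(\vu_b)$ numbered by its $b$th digit. The output $\vy_b$ and one input determine the other input. Hence both senders can compute $\vu_{b+1}:=\iota_{\vy_b}(\vu_b,\vx_{1b},\vx_{2b})$. In the closing block they spell out $\vu_{B+1}$ by sending identical symbols, which takes $\lceil\log|\cT|\rceil$ uses.

\paragraph{Decoding:} The receiver reads $\vu_{B+1}$ from the closing block. For $b=B,\dots,1$ it computes $(\vu_b,\vx_{1b},\vx_{2b})=\iota_{\vy_b}^{-1}(\vu_{b+1})$, which reveals the $b$th digits of both messages.

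\begin{lemma}\label{lem:ach}
If $0\le R_i\le H(X_i\mid U)$ for $i=1,2$ and $R_1+R_2\le\Sigma(P)$, then $(R_1,R_2)\in\cO_f$.
\end{lemma}

\begin{proof}
The origin lies in $\cO_f$, and $\cO_f$ is closed. After scaling the rates down slightly, we may therefore assume $R_1+R_2\le\Sigma(P)-\eps$ for some $\eps>0$.

We may also assume $R_i=H(X_i\mid U)$. Indeed, enlarge $U$ by independently revealing $X_1$ and $X_2$ with probabilities $p_1$ and $p_2$. The new law $P'$ retains conditional independence, and $H(X_i\mid U)$ is multiplied by $1-p_i$. Forgetting the extra information maps $\cP(P')$ into $\cP(P)$, preserves the law of $Y^*$, and does not increase divergence. So $\Sigma(P')\ge\Sigma(P)$.

Now every $P^*\in\cP(P)$ satisfies
\[
H(U,X_1^*,X_2^*\mid Y^*)=H(U)+R_1+R_2-I(X_1^*;X_2^*\mid U)-H(Y^*)\le H(U)-\eps.
\]
We use the standard estimates for types~\cite[Chapter 2]{CK}. The members of $\Lambda(\vy)$ have polynomially many joint types $P^*$, and at most $q^{nH(U,X_1^*,X_2^*\mid Y^*)}$ members have a given type. Every limit point of such types, as $n\to\infty$, lies in $\cP(P)$. Hence $|\Lambda(\vy)|\le q^{n(H(U)-\eps+o(1))}$ uniformly in $\vy$. Since $|\cT|=q^{n(H(U)+o(1))}$, condition \eqref{eq:list} holds for large $n$. The scheme is then a $(N_1^B,N_2^B,Bn+\lceil\log|\cT|\rceil,0)$ code with $N_i=q^{n(R_i+o(1))}$. Let $B\to\infty$ and then $n\to\infty$.
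\end{proof}

The converse has no error term. It applies the usual tensorization argument to the rectangles that arise in edge search on bipartite graphs~\cite{Aigner}.

\begin{lemma}\label{lem:conv}
Let $\Phi=\Phi^\cO$, $w_1,w_2>0$ and $0<t<1$. Every $(M_1,M_2,n,0)$ code satisfies
\[
(1+w_1)\log M_1+(1+w_2)\log M_2\le nV(w,t).
\]
\end{lemma}

\begin{proof}
Fix an output history $\vy$, and two input histories that produce it. Once $\vy$ is fixed, each input history constrains only its own sender's message. So the message pairs leading to these histories form a product set $A\times A'$. Let $W(\vy)$ be the sum of $|A|^{s_1}|A'|^{s_2}$ over all such pairs of input histories.

The next encoding functions partition $A$ into $A_1,\dots,A_q$ and $A'$ into $A'_1,\dots,A'_q$, and the messages in $A_k\times A'_l$ give the output $\{k,l\}$. By Lemma~\ref{lem:dual}, $\sum_{k,l}Q_t(k,l)a_k^{s_1}b_l^{s_2}\ge q^{-V(w,t)}$ for all $\va,\vb\in\Delta$. By homogeneity,
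\[
\sum_{y\in\Y}Q_t(y)W(\vy y)=\sum_{A\times A'}\sum_{k,l}Q_t(k,l)|A_k|^{s_1}|A'_l|^{s_2}\ge q^{-V(w,t)}W(\vy).
\]
So some next output $y$ has $W(\vy y)\ge q^{-V(w,t)}W(\vy)$. The empty history has $W=M_1^{s_1}M_2^{s_2}$. A history of length $n$ has $W\le1$, because at most one message pair leads to it.
\end{proof}

To state the result explicitly, write $\gamma':=1-\al_1-\al_2+\gamma$ and define
\begin{equation}\label{eq:Psi}
\Psi_z(\al_1,\al_2):=\max_\gamma\Bigl\{\gamma\log\frac z\gamma+\sum_{i=1}^2(\al_i-\gamma)\log\frac{m}{\al_i-\gamma}+\gamma'\log\frac{m(m-1+z)}{\gamma'}\Bigr\},
\end{equation}
where $\gamma$, $\al_1-\gamma$, $\al_2-\gamma$ and $\gamma'$ must be nonnegative. The maximum is attained at the unique such root of
\begin{equation}\label{eq:quad}
m\gamma\gamma'=z(m-1+z)(\al_1-\gamma)(\al_2-\gamma).
\end{equation}

\begin{theorem}\label{thm:O}
For every $q\ge2$,
\[
\cO_f=\bigcup_{\tau}\bigl\{(R_1,R_2):0\le R_1\le H_1,\ 0\le R_2\le H_2,\ R_1+R_2\le S_\cO(\tau)\bigr\},
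\]
where $S_\cO(\tau)=\Sigma(P_\tau)$ is given by
\begin{equation}\label{eq:S}
S_\cO(\tau)=H_1+H_2+\inf_{z>0}\Bigl\{\log\bigl(q(z+\tfrac m2)\bigr)-(1-\la)\log\bigl(q(z+m)\bigr)-\la\Psi_z(\al_1,\al_2)\Bigr\}.
\end{equation}
It is also the set of nonnegative pairs satisfying \eqref{eq:dual} with $\Phi=\Phi^\cO$.
\end{theorem}

\begin{proof}
We first show $\Sigma(P_\tau)=S_\cO(\tau)$. For $P^*\in\cP(P_\tau)$, let $\pi^u$ be the law of $(X_1^*,X_2^*)$ given $U=u$. Then
\[
H(Y^*)+I(X_1^*;X_2^*\mid U)=H_1+H_2+\sum_u\Pr(U=u)\sum_{k,l}\pi^u_{kl}\log\frac{\pi^u_{kl}}{\Pr(Y^*=\{k,l\})}.
\]
By the log-sum inequality this is convex in $P^*$. It is invariant under the permutations of $[q]$, acting on both inputs and on the nonzero values of $U$. So it has an invariant minimizer. With $\ta^*:=\Pr(X_1^*=X_2^*)$, we have $H(Y^*)\le G(\ta^*)$ always, and equality for invariant $P^*$. Therefore
\begin{equation}\label{eq:sym}
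\Sigma(P_\tau)=\min_{P^*\in\cP(P_\tau)}\bigl\{G(\ta^*)+I(X_1^*;X_2^*\mid U)\bigr\}.
\end{equation}
Insert the infimum \eqref{eq:G} and minimize over each $\pi^u$ first. The result is $S_\cO(\tau)$.

Next,
\[
\Phi_t^\cO(\va,\vb)=H(\va)+H(\vb)+\log Z-\max_\pi\sum_{k,l}\pi_{kl}\log\frac{K_{kl}}{\pi_{kl}}.
\]
For $(\vj,\vj)$ the maximum is $\log(q(z+m))$. For $(\va(\al_1),\va(\al_2))$, split $[q]^2$ into four blocks according to whether $k=1$ and whether $l=1$. With $\gamma=\pi_{11}$, their masses are $\gamma,\al_1-\gamma,\al_2-\gamma,\gamma'$. By the log-sum inequality it is best to spread each mass in proportion to $K$, and this respects the marginals. So the maximum is $\Psi_z(\al_1,\al_2)$, which proves \eqref{eq:S}.

The union lies in $\cO_f$ by Lemma~\ref{lem:ach}. Every point of $\cO_f$ satisfies \eqref{eq:dual} by Lemma~\ref{lem:conv}. Every nonnegative solution of \eqref{eq:dual} lies in the union by Lemma~\ref{lem:reduce}.
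\end{proof}

\begin{remark}
Every interior point of $\cO_f$ is reached by the scheme with a fixed block length $n$. The encoders and the decoder then consult tables of constant size once per block, so they run in time linear in the length of the code.
\end{remark}

\begin{theorem}\label{thm:avg}
For $q\ge3$, the average zero-error capacity is given by \eqref{eq:avg}. For $q\ge5$ it equals $\frac12\log\binom{q+1}{2}$. Consequently $R(\cE)<R(\cO_f)$ for all $q\ge2$.
\end{theorem}

\begin{proof}
Let $q\ge3$, $\Gamma(r):=\log\frac{2(m^r-1)}{m^r+m-2}$ and $\rho:=\max_{r\ge2}\Gamma(r)/r>0$. For $r>2$ put
\[
s_1=s_2=\frac r2,\qquad x:=m^r,\qquad z:=\frac{m(m-1)}{x-m}.
\]
As $r$ runs over $(2,\infty)$, $z$ runs over $(0,1)$. Let $\va:=\va(m/q)=\frac1{qm}(m^2,1,\dots,1)$. The choice of $z$ gives
\[
zx+m=m(m+z),\qquad x+m-1+z=x(m+z)/m.
\]
So the matrix $(qm)^rK_{kl}a_k^{r/2}a_l^{r/2}$ has first row sum $mx(m+z)$, other row sums $x(m+z)/m$, and total $qx(m+z)$. Thus $(\va,\va)$ is balanced, and
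\[
F_\cO(\va,\va)=r-1-\log(m+z)=F_\cO(\vj,\vj).
\]
By Lemmas~\ref{lem:key} and~\ref{lem:dual}, both pairs maximize $L_{w,t}$, and
\[
V(w,t)=r-\log\frac{m+z}{m/2+z}=r-\Gamma(r).
\]
Now \eqref{eq:dual} gives $R(\cO_f)\le1-\rho$.

For the lower bound, let $d:=1-h(m/q)=\frac{m-1}{m+1}\log m$. We check that $\rho\le d$. If $m\ge3$, then $\Gamma(r)<\log2\le rd$. If $m=2$, the claim reads $x^{1/3}+2/x\ge2$ for $x\ge4$. This holds at $x=4$, and the left side increases from there on.

So $\tau:=(\rho/d,m/q,m/q)$ is a triple, and $H_1=H_2=1-\rho$. Given $t<t_0$, take the corresponding $r$. Since $\tau$ is supported on maximizers of $L_{w,t}$,
\[
(r-2)(1-\rho)+\int\Phi_t^\cO\,d\tau=r-\Gamma(r)\ge r(1-\rho).
\]
By continuity in $t$, we get $\tilde S(\tau)\ge2(1-\rho)$. Then \eqref{eq:weak} and Theorem~\ref{thm:O} give $(1-\rho,1-\rho)\in\cO_f$.

The function $\Gamma$ is concave, because $\log(m^r-1)$ is concave and $\log(m^r+m-2)$ is convex. So $\rho=\Gamma(2)/2$ whenever $2\Gamma'(2)\le\Gamma(2)$, that is, whenever
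\[
\Bigl(1+\frac1{q(q-2)}\Bigr)\frac{2\ln(q-1)}{q+1}\le\ln\frac{2q}{q+1}.
\]
For integers $q\ge5$ the left side is at most $\frac{16}{15}\cdot\frac{\ln4}{3}<\frac12$, and the right side is at least $\ln\frac53>\frac12$. Hence $R(\cO_f)=1-\frac12\log\frac{2q}{q+1}=C/2$, which exceeds $R(\cE)=G(1/q)/2$. For $q\le4$, the inequality $R(\cE)<R(\cO_f)$ already follows from the earlier bounds in Table~\ref{tab}.
\end{proof}

\begin{remark}
The maximum in \eqref{eq:avg} is attained at $r\approx2.139$ for $q=3$ and at $r\approx2.044$ for $q=4$. The value $\al=m/q$ is the same as the one that is optimal for $R(\cE_f)$ in \cite{JPV}.
\end{remark}

\section{Boundaries of the capacity regions}\label{sec:B}

A point of a region is \emph{maximal} if no other point of the region is at least as large in both coordinates. We first determine at which maximal points zero error costs nothing.

\begin{theorem}\label{thm:touch}
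A maximal point of $\cE_f$ lies in $\cO_f$ if and only if $R_1+R_2=\log\binom{q+1}{2}$. In particular, such points exist if and only if $q\ge5$.
\end{theorem}

\begin{proof}
Suppose that $R_1+R_2=C$, and take $\tau$ from Theorem~\ref{thm:E}. Then $Y$ is uniform under $P_\tau$. By data processing, every $P^*\in\cP(P_\tau)$ satisfies
\[
H(Y^*)+D(P^*\|P_\tau)\ge H(Y^*)+D(Y^*\|Y)=C.
\]
So $\Sigma(P_\tau)\ge C$, and the point lies in $\cO_f$.

Conversely, let a maximal point of $\cE_f$ lie in $\cO_f$, and take $\tau$ from Theorem~\ref{thm:O}. Then $R_1+R_2\le S_\cO(\tau)\le G(\ta)$. Suppose $R_1+R_2<G(\ta)$. Maximality forces $R_i=H_i$ for both $i$, and some $H_i$ is less than $1$. Decreasing $\la$ slightly then produces a larger point of $\cE_f$, a contradiction. So $R_1+R_2=S_\cO(\tau)=G(\ta)$.

The region $\cE_f$ contains $(1,G(1/q)-1)$ and its mirror image, and $G(1/q)>1$. Hence $R_1,R_2>0$. So there is a value $u$, of probability $p>0$, given which both inputs have full support. Add $\eps(\ve_1-\ve_2)(\ve_1-\ve_2)^{\mathsf T}$ to their conditional joint law, where $\ve_k$ are the unit vectors. By \eqref{eq:sym},
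\[
G(\ta)\le G(\ta+2p\eps)+O(\eps^2)
\]
for small $\eps$ of either sign. Thus $G'(\ta)=0$ and $R_1+R_2=C$. The last sentence follows from the value of $R(\cE_f)$ in \cite{JPV}.
\end{proof}

The remaining maximal points satisfy two equations in the three parameters. Consider a spiked pair and $t<t_0$, and write $\ell_i:=\log\frac{m\al_i}{1-\al_i}$. With $\gamma$ the root in \eqref{eq:quad} and $x_i:=(m-1+z)(\al_i-\gamma)/\gamma'$, define
\[
\kappa_\cE:=1-\sum_{i=1}^2\frac{1-h(\al_i)}{(\al_i-1/q)\ell_i},\qquad
\kappa_\cO:=\log\bigl(q(z+m)\bigr)-\Psi_z(\al_1,\al_2)-\sum_{i=1}^2\frac{(1-h(\al_i))\log x_i}{\ell_i}.
\]

\begin{theorem}\label{thm:bdry}
Let $(\cC,S,\kappa)$ be $(\cE_f,S_\cE,\kappa_\cE)$ or $(\cO_f,S_\cO,\kappa_\cO)$. Suppose that $\tau\in(0,1]\times(1/q,1)^2$, that the infimum defining $S(\tau)$ is attained at some $t<t_0$, and that
\[
H_1+H_2=S(\tau),\qquad(1-\la)\kappa=0,\qquad\kappa\ge0.
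\]
Then $(H_1,H_2)$ is a maximal point of $\cC$. Every maximal point with $R_1,R_2<1$ and $R_1+R_2<\log\binom{q+1}{2}$ arises in this way.
\end{theorem}

\begin{proof}
We claim that, given a spiked pair and $t<t_0$, exactly one $w\in(0,\infty)^2$ makes the pair critical, and that for this $w$ the difference $F(\va(\al_1),\va(\al_2))-F(\vj,\vj)$ is a positive multiple of $\kappa$.

For $F_\cE$, criticality means $w_i\ell_i=\frac qm(\al_{3-i}-\frac1q)\log\frac1z$ for $i=1,2$. The difference is then $\frac qm(\al_1-\frac1q)(\al_2-\frac1q)\log\frac1z\cdot\kappa_\cE$.

For $F_\cO$, equation \eqref{eq:quad} shows that the distribution proportional to $K_{kl}f_kg_l$, with $\vf=(x_1,1,\dots,1)$ and $\vg=(x_2,1,\dots,1)$, has marginals $\va(\al_1)$ and $\va(\al_2)$. Scalings are unique, so the pair is balanced if and only if $s_i\ell_i=\log x_i$ for $i=1,2$. We must check that this gives $s_i>1$. The marginal conditions read
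\[
q^{\ell_i}=x_i\,\omega(x_{3-i}),\qquad\omega(x):=\frac{zx+m}{x+m-1+z}.
\]
Here $\omega$ is decreasing, $\omega(1)=1$, and $x\omega(x)\le1$ for $x\le1$. If the smaller $x_i$ were at most $1$, we would get $\ell_i\le0$. So $x_1,x_2>1$, and therefore $\log x_i>\ell_i$. By Lemma~\ref{lem:dual} the difference may be computed with $L_{w,t}$, and it equals $\kappa_\cO$. This proves the claim.

By the claim and Lemmas~\ref{lem:key} and~\ref{lem:dual}, the two conditions on $\kappa$ say exactly that $\tau$ is supported on maximizers of $L_{w,t}$ for this $w$. Under the hypotheses we thus have $V(w,t)=(1+w_1)H_1+(1+w_2)H_2$. The point $(H_1,H_2)$ lies in $\cC$ and makes \eqref{eq:dual} tight, so it is maximal.

Conversely, take a maximal point with $R_1,R_2<1$ and $R_1+R_2<C$. Theorem~\ref{thm:E} or~\ref{thm:O} gives a triple $\tau$ with $\vv(\tau)\ge\bar R$. By \eqref{eq:weak} and maximality, no $\vv(\nu)$ exceeds $\bar R$ in all three coordinates. Since $\vv$ is concave, separation gives a nonzero $(w_1,w_2,w_3)\ge0$ with $\sum_iw_iv_i(\nu)\le\sum_iw_i\bar R_i$ for all $\nu$. Testing the point mass at $(\vj,\vj)$ shows $w_3>0$, and we normalize $w_3=1$. Then $\tau$ maximizes $w_1H_1+w_2H_2+\tilde S$, and $\tilde S(\tau)=R_1+R_2<C$. Lemma~\ref{lem:saddle} gives $t<t_0$ that attains $S(\tau)=\tilde S(\tau)$ and such that $\tau$ is supported on maximizers of $L_{w,t}$, hence of $F$.

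Suppose $w_2=0$. Then $F(\vj,\cdot)$ is constant, and $F(\va(\al),\va(1))$ has positive derivative at $\al=1/q$. So no maximizer has first component $\vj$, which forces $\la=1$ and $\al_1>1/q$. Now $F$ is strictly increasing in $\al_2$, so $\al_2=1$ and $R_2=0$. This contradicts maximality, since $(1,0)\in\cC$.

Thus $w_2>0$, and likewise $w_1>0$. It follows that $H_i=R_i<1$, so $\la>0$ and $\al_i>1/q$. By Lemma~\ref{lem:key}(a), the pair $(\va(\al_1),\va(\al_2))$ is spiked and critical. The claim now yields the conditions on $\kappa$.
\end{proof}

For the binary adder channel the equations can be solved. Let $q=2$ and $\eta(\xi):=H(\frac{1+\xi}2,\frac{1-\xi}2)$. For $|\xi|<1$ put
\[
\sigma:=\frac{\sqrt{3+\xi^2}}{2},\qquad t:=\frac{\eta(\xi)}{1+\eta(\xi)-\eta(\sigma)}.
\]
The function $\xi(1-\eta(\sigma))/\sigma-\eta(\xi)$ increases from $-1$ to $1$ on $[0,1]$. Let $\xi_0\approx0.7073$ be its root.

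\begin{corollary}\label{cor:binary}
For $q=2$, the region $\cO_f$ consists of the nonnegative pairs such that, for some $\xi\in[-\xi_0,\xi_0]$,
\[
R_1\le\eta\bigl(t\sigma+(1-t)\xi\bigr),\qquad R_2\le\eta\bigl(t\sigma-(1-t)\xi\bigr).
\]
\end{corollary}

\begin{proof}
For $|\xi|<\xi_0$, both arguments of $\eta$ lie in $(0,1)$. Since $\eta(\sigma)\le\eta(\sqrt3/2)<1/2$, we have $t<2/3=t_0$. The distribution
\[
\pi:=\frac12\begin{pmatrix}t(1+\sigma)&(1-t)(1+\xi)\\(1-t)(1-\xi)&t(1-\sigma)\end{pmatrix}
\]
has marginals $\va(\al_1),\va(\al_2)$, where $2\al_1-1$ and $2\al_2-1$ are these two arguments. As $4(1-\sigma^2)=1-\xi^2$, it has the same cross ratio as $Q_t$. So $\pi_{kl}=Q_t(k,l)f_kg_l$ for some positive $\vf,\vg$.

Since $\pi$ has diagonal mass $t$, we get $\sum_{k,l}Q_{t'}(k,l)f_kg_l=1$ for every $t'\in(0,1)$. Hence every $\pi'$ with the same marginals as $\pi$ satisfies
\[
\sum_{k,l}\pi'_{kl}\log\frac{\pi'_{kl}}{Q_{t'}(k,l)}\ge\sum_{k,l}\pi'_{kl}\log(f_kg_l)=G(t)-H(\pi)=t-t\eta(\sigma)-(1-t)\eta(\xi)=0,
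\]
with equality at $(\pi',t')=(\pi,t)$. Thus $\tau=(1,\al_1,\al_2)$ has $S_\cO(\tau)=H_1+H_2$, attained at $t$. Lemma~\ref{lem:key}(c) and the claim in the previous proof give $\kappa_\cO\ge0$. By Theorem~\ref{thm:bdry}, $(H_1,H_2)$ is maximal.

These maximal points form a continuous curve, whose ends at $\xi=\pm\xi_0$ lie on the lines $R_2=1$ and $R_1=1$. The region $\cO_f$ is closed, lies in $[0,1]^2$, and is preserved by lowering rates. It is therefore the set of nonnegative points below the closed curve.
\end{proof}

\begin{remark}
The choice $\xi=0$ recovers the theorem of Florin, Ho and Jiang~\cite{FHJ}. The choice $\xi=-\xi_0$ shows that, when one sender transmits at the full rate $1$, the other can add about $0.460$ without error, as against $1/2$ with vanishing error.
\end{remark}

\section{Open problems}\label{sec:open}

With both feedback regions known, the next question concerns finite lengths. Let $n(M)$ be the least length of an $(M,M,n,0)$ code with feedback. The results above give its leading term, and Lemma~\ref{lem:conv} gives a lower bound with no error term.

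\begin{problem}
Determine the order of growth of $n(M)-\log M/R(\cO_f)$. Is it bounded when $q\ge5$?
\end{problem}

Our scheme relies on each sender recovering the other's input from the output. This fails with more than two senders.

\begin{problem}
For which $q$, and for which numbers of senders, does the union channel with complete feedback attain the total cooperation bound with zero error?
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:key}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Theta:=F\ln q$. For $F_\cE$, put $\vf=\va$ and $\vg=\vb$. Then
\[
\Theta=-w_1\sum_kf_k\ln f_k-w_2\sum_kg_k\ln g_k+\ln(1/z)\,\vf\cdot\vg.
\]
For $F_\cO$, let $\vf,\vg\in\Delta$ be proportional to $(a_k^{s_1})$ and $(b_k^{s_2})$. This is a bijection of $\Delta\times\Delta$ that preserves the set of spiked pairs, and
\[
\Theta=s_1\ln\sum_kf_k^{1/s_1}+s_2\ln\sum_kg_k^{1/s_2}-\ln\bigl(1-(1-z)\vf\cdot\vg\bigr).
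\]
In both cases
\[
\Theta=A_1\Bigl(\sum_k\varphi_1(f_k)\Bigr)+A_2\Bigl(\sum_k\varphi_2(g_k)\Bigr)+A_3(\vf\cdot\vg),
\]
where each $A_i$ is smooth with positive derivative, $\varphi_i''<0<\varphi_i'''$ on $(0,\infty)$, and $\varphi_i'(0+)=\infty$.

\smallskip\noindent\textbf{Part (a).} Let $(\vf,\vg)$ be a maximizer. Its coordinates are positive because $\varphi_i'(0+)=\infty$. The Lagrange conditions give constants $c_1,c_2$ such that
\[
g_k=\psi_1(f_k),\qquad f_k=\psi_2(g_k)\quad\text{for all }k,\qquad\text{where }\psi_i:=c_i-\frac{A_i'}{A_3'}\varphi_i'
\]
and the numbers $A_i'$ are evaluated at the maximizer. Each $\psi_i$ is strictly increasing and strictly concave. So $\psi_2\circ\psi_1$ is strictly concave on the interval where $\psi_1>0$, and every $f_k$ is a fixed point of it. Hence the $f_k$ take at most two values.

If they take one value, the maximizer is $(\vj,\vj)$. Otherwise let $f_+$ be the larger value, and let $g_+:=\psi_1(f_+)$. Strict concavity gives $\psi_1'(f_+)\psi_2'(g_+)<1$. Suppose that $f_+$ occurs twice, say in coordinates $1$ and $2$. Add $\eps(\ve_1-\ve_2)$ to $\vf$ and $\eps\beta(\ve_1-\ve_2)$ to $\vg$. None of the three arguments of the $A_i$ changes to first order, so $\Theta$ changes by
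\[
A_3'\eps^2\bigl(2\beta-\psi_1'(f_+)-\beta^2\psi_2'(g_+)\bigr)+o(\eps^2).
\]
For $\beta=1/\psi_2'(g_+)$ and small $\eps$ this is positive, a contradiction. So $f_+$ occurs once, and $g_+$ occurs only in the same coordinate. Up to a permutation the maximizer is a spiked pair, and being a maximizer it is dominant.

\smallskip\noindent\textbf{Part (b).} Restrict $\Theta$ to $\vf\propto(e^u,1,\dots,1)$ and $\vg\propto(e^v,1,\dots,1)$, where $u,v$ are real. Spiked pairs correspond to $u,v>0$. Differentiation shows that $\partial_u\Theta$ has the sign of $r_1\phi(v)-u$ and $\partial_v\Theta$ has the sign of $r_2\phi(u)-v$, where
\begin{align*}
\phi(v)&=\frac{e^v-1}{e^v+m},& r_i&=\frac{\ln(1/z)}{w_i}&&\text{for }F_\cE,\\
\phi(v)&=\ln\frac{e^v+m-1+z}{ze^v+m},& r_i&=\frac{s_i}{w_i}&&\text{for }F_\cO.
\end{align*}
In both cases $\phi(0)=0$. The reciprocal $1/\phi'(v)$ equals, respectively,
\begin{equation}\label{eq:recip}
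\frac{(e^v+m)^2}{qe^v}\qquad\text{and}\qquad\frac{(e^v+m-1+z)(ze^v+m)}{(1-z)(m+z)e^v}.
\end{equation}
Put $T(u):=r_1\phi(r_2\phi(u))$ and $\bar\Theta(u):=\Theta(u,r_2\phi(u))$. Critical pairs correspond to positive fixed points of $T$. Moreover $T(0)=0$, and $\bar\Theta'(u)$ has the sign of $T(u)-u$.

We use the Schwarzian derivative, as in one-dimensional dynamics~\cite{Singer}. For a smooth function with $\phi'>0$ it is
\[
\mathcal S\phi:=\frac{\phi'''}{\phi'}-\frac32\Bigl(\frac{\phi''}{\phi'}\Bigr)^2=-2\sqrt{\phi'}\,\bigl((\phi')^{-1/2}\bigr)'',
\]
and it satisfies $\mathcal S(\phi\circ\psi)=(\psi')^2\,(\mathcal S\phi)\circ\psi+\mathcal S\psi$. Each expression in \eqref{eq:recip} is a positive combination of $e^v$, $1$ and $e^{-v}$, so its logarithm has positive second derivative. The same then holds for its square root, and so $\mathcal S\phi<0$. Hence $\mathcal ST<0$, which means that $(T')^{-1/2}$ is strictly convex.

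Suppose that $0<u_1<u_2$ are fixed points of $T$. By Rolle's theorem, $T'=1$ at some $p_1\in(0,u_1)$ and some $p_2\in(u_1,u_2)$. By strict convexity, $T'<1$ on $(0,p_1)$ and $T'>1$ on $(p_1,p_2)$. Therefore $T(u)<u$ on $(0,u_1)$, and $\bar\Theta(u_1)<\bar\Theta(0)$. So of any two critical pairs, the smaller is not dominant. If a dominant pair exists, it is thus unique, and by part (a) it is a maximizer.

\smallskip\noindent\textbf{Part (c).} For $m=1$, the coefficients of $e^v$ and $e^{-v}$ in \eqref{eq:recip} are equal. So $\phi$, and with it $T$, is strictly concave on $[0,\infty)$. If $u_1>0$ is a fixed point of $T$, then $T(u)>u$ on $(0,u_1)$, and $\bar\Theta(u_1)>\bar\Theta(0)$.
\end{proof}

\end{document}
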